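\documentclass[11pt, twoside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{fact}[theor]{Fact}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\numberwithin{equation}{section}

\newcommand{\tp}{\mathrm{tp}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\crd}{\mathrm{crd}}
\newcommand{\es}{\emptyset}
\newcommand{\meq}{^{\mathrm{eq}}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\mbK}{\mathbf{K}}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

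\title[Binary homogeneous structures]
{Binary homogeneous structures, random structures and the independence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koponen proved that a countable, binary, homogeneous, simple and 1-based structure is strongly
interpretable in a binary random structure if it is primitive or, more generally, if it has height~1
and no two distinct elements are interalgebraic. We derive these results, and the accompanying
result for arbitrary structures of height~1, directly from the independence theorem.
In the primitive case the same short argument gives her later conclusion that the structure is itself random.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
A structure with a finite relational vocabulary is {\em homogeneous} if each isomorphism between two of its
finite substructures is the restriction of an automorphism. It is {\em binary} if all its relation symbols
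have arity at most~2. General accounts of the subject are found in \cite{Che98, Mac11}.
The stable homogeneous structures are well understood \cite{Lach97}. Among the simple unstable ones the basic
examples are the random graph and the other random structures, and one may ask how much can be built from these.

Koponen \cite{Kop14} gave two answers for binary structures, and our purpose is to give short proofs of both.
The first concerns {\em primitive} structures, those whose only $\es$-definable equivalence relations on the universe
are equality and the relation with one class. The remaining terminology is explained in Section~\ref{prel}.

\begin{theor}\label{first}
Every countable, binary, homogeneous, primitive, simple and 1-based structure is strongly interpretable
in a binary random structure. In fact, it is itself a binary random structure.
\end{theor}

\begin{theor}\label{second}
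Let $\mcM$ be a countable, binary, homogeneous and simple structure of height~1,
and write $a \approx b$ if $\acl_\mcM(a) = \acl_\mcM(b)$.\\
(i) $\mcM/{\approx}$ is definable in $\mcR\meq$ for some binary random structure $\mcR$.\\
(ii) If $\approx$ is equality, then $\mcM$ is strongly interpretable in a binary random structure.
\end{theor}

\noindent
The second sentence of Theorem~\ref{first} was posed as a problem in \cite{Kop14} and proved in \cite{Kop15}.
In \cite{Kop14}, Theorem~\ref{second} also has the hypothesis of 1-basedness, which our proof does not use.
(It is shown in \cite{Kop15} that this hypothesis is automatic in both theorems. We neither use nor reprove that.)
Subsequently, Koponen \cite{Kop16} described all binary simple homogeneous structures by means of
definable equivalence relations, and Palac\'{\i}n \cite{Pal} studied analogues in higher arity.

The proofs in \cite{Kop14} rest on several substantial results. Triviality of dependence and finiteness of rank
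are obtained from work of Macpherson \cite{Mac91}, de Piro and Kim \cite{PK}, and Hart, Kim and Pillay \cite{HKP}.
Coordinates of rank~1 are supplied by \cite{Djo06}, and a theorem of Ahlman and Koponen \cite{AK} says that they form
a reduct of a random structure. The argument of \cite{Kop15} builds on all of this and on a refinement
of the construction in \cite{AK}. None of these results is assumed here. We use only Fra\"{\i}ss\'e's theorem, elementary
consequences of $\omega$-categoricity, the basic rules of forking, and the independence theorem.

Two observations account for most of the saving. The first is that the random structure can be built from {\em real}
tuples which represent the coordinates (Proposition~\ref{random}). The plan of forming a Fra\"{\i}ss\'e limit from the
types of independent pairs in a cover of the set of coordinates comes from \cite{AK}. But the cover used there consists of imaginaries
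and needs a homogeneity theorem of its own, which is the technical core of that article.
For real tuples the required homogeneity is our hypothesis.
The second is that the coordinates of an element are definable over it already in $\mcM\meq$, for a reason
that involves neither ranks nor random structures (Lemma~\ref{key}). This uses the comparison of a triangle with a star
from \cite[Section~4]{Kop14}, now carried out by the independence theorem. As a result, the proof of Theorem~\ref{first}
needs no auxiliary random structure at all.

Section~\ref{prel} collects definitions and standard facts. The theorems are proved in Section~\ref{main},
apart from Lemma~\ref{key}, whose proof occupies Section~\ref{keyproof}.

\section{Preliminaries}\label{prel}

\subsection{Notation and terminology}

Our references are \cite{Hod} for general model theory and \cite{Cas, Wag} for simplicity.
The universe of $\mcM$ is $M$. As usual, simple structures are taken to be
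infinite.\footnote{The interpretability statements are trivial for a finite structure, since it is definable in an infinite set
with sufficiently many points named by unary symbols, and this is a binary random structure.}
Types, $\acl$, $\dcl$ and forking independence $\ind$ are computed in a monster model of $Th(\mcM)$ with imaginaries,
while definable sets are taken in $\mcM\meq$. Elements of the original sort are called {\em real}.
Lower case letters may denote tuples, possibly infinite, and $a \equiv_A b$ means $\tp(a/A) = \tp(b/A)$.
A {\em strong type} is a complete type over $\acl(\es)$. A finite union of sorts, or a quotient of such a union by a
$\es$-definable equivalence relation, is identified with a single sort in the standard way.

\subsection{Homogeneity and $\omega$-categoricity}

A countably infinite homogeneous structure is $\omega$-categorical and has quantifier elimination.
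So if it is binary, then for all families of real tuples,
\begin{equation}\label{binarity}
a_ia_j \equiv b_ib_j \text{ for all } i, j \in I \quad \Longrightarrow \quad (a_i)_{i \in I} \equiv (b_i)_{i \in I}.
\end{equation}
The next fact will mostly be used without mention.

\begin{fact}\label{categorical}
Let $\mcM$ be $\omega$-categorical and let $B$ be a finite set of imaginaries.\\
(i) Every $B$-invariant relation on a finite product of sorts is $B$-definable,
and $\acl(B)$ has only finitely many elements of each sort.\\
(ii) Two finite tuples have the same type over $\acl(B)$ if and only if they have the same Lascar strong type over $B$.\\
(iii) In a given finite tuple of variables there are only finitely many types over $\acl(B)$.
If $B \subseteq M\meq$, then all of them are realized in $\mcM\meq$.
\end{fact}

\noindent
Part~(i) comes from the Ryll-Nardzewski theorem. By~(i), equality of Lascar strong types over $B$ is $B$-definable.
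Being bounded, it has finitely many classes, and these belong to $\acl(B)$. This gives~(ii) and~(iii).

\subsection{Simplicity, 1-basedness and height}

We freely use symmetry, transitivity and extension for $\ind$, and that $a \ind_A b$ implies
$\acl(a) \cap \acl(b) \subseteq \acl(A)$. By Fact~\ref{categorical}~(ii), and compactness in the case of infinite tuples,
the independence theorem of Kim and Pillay \cite{KP} takes the following form.

\begin{fact}[Independence theorem]\label{IT}
Let $\mcM$ be simple and $\omega$-categorical and let $A$ be the algebraic closure of a finite set.
If $b_1 \ind_A b_2$, $c_1 \equiv_A c_2$ and $c_i \ind_A b_i$ for $i = 1,2$, then there is $c$ such that
$c \ind_A b_1b_2$ and $c \equiv_{Ab_i} c_i$ for $i = 1,2$.
\end{fact}

\begin{defin}
Let $\mcM$ be simple.\\
(i) An imaginary $e \notin \acl(\es)$ has {\em (SU-)rank 1} if, for every set $B$, either $e \ind B$ or $e \in \acl(B)$.\\
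(ii) $\mcM$ is {\em 1-based} if any two sets $A, B$ of imaginaries are independent over $\acl(A) \cap \acl(B)$.\\
(iii) $\mcM$ has {\em height 1} if $M \subseteq \acl(D)$ for some $\es$-definable $D \subseteq M\meq$
which meets only finitely many sorts and consists of elements of rank~1.
\end{defin}

\subsection{Random structures and interpretability}

These notions are those of \cite{Kop14}.

\begin{defin}
(i) A {\em binary random structure} is a countably infinite, binary and homogeneous structure $\mcR$ such that a finite structure
embeds in $\mcR$ whenever all its substructures with at most two elements do.\\
(ii) $\mcN$ is {\em strongly interpretable} in $\mcR$ if there are $0 < n < \omega$, a $\es$-definable $Y \subseteq R^n$
and a bijection $Y \to N$ under which every $\es$-definable relation of $\mcN$ pulls back to a $\es$-definable relation of $\mcR$.
If $n = 1$ is possible, then $\mcN$ is {\em definable} in $\mcR$.\\
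(iii) $\mcM/{\approx}$ is the set $M/{\approx}$ equipped with all relations on it that are $\es$-definable in $\mcM\meq$.
\end{defin}

\section{Binary homogeneous simple structures}\label{main}

\noindent
In this section and the next,
\begin{itemize}
\item[] {\bf $\mcM$ denotes a countable, binary, homogeneous and simple structure.}
\end{itemize}
We begin with the familiar iteration of the independence theorem.

\begin{lem}\label{amalgam}
Let $A$ be the algebraic closure of a finite set and let $p_1(x_1), \ldots, p_n(x_n)$ be complete types over $A$.
For $i < j$, let $p_{ij}(x_i, x_j) \supseteq p_i \cup p_j$ be the type over $A$ of a pair that is independent over $A$.
Then all these types are realized simultaneously by a sequence $a_1, \ldots, a_n$ that is independent over $A$.
Moreover, any such sequence $a_1, \ldots, a_{n-1}$ for the types not involving $x_n$ can be extended by a suitable $a_n$.
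\end{lem}

\begin{proof}
By induction it is enough to prove the last assertion. For $k < n$ we find $b_k$ which realizes $p_n$ and all
$p_{in}(a_i, x_n)$ with $i \leq k$, and satisfies $b_k \ind_A a_1 \ldots a_k$.
Let $b_0$ realize $p_n$. Given $b_{k-1}$, obtain $b_k$ by applying the independence theorem to
$\tp(b_{k-1}/Aa_1 \ldots a_{k-1})$ and $p_{kn}(a_k, x_n)$. Finally let $a_n = b_{n-1}$.
\end{proof}

\noindent
The following consequence is known; compare \cite[Section~3]{AK}, \cite{Kop15} and \cite[Section~3]{Pal}.
The reduction to real tuples goes back to Goode \cite{Goo}.

\begin{lem}\label{trivial}
If imaginaries $e_1, \ldots, e_n$ are pairwise independent, then they are independent.
\end{lem}

\begin{proof}
Replace the $e_i$, one at a time, by a real tuple which represents $e_i$ and is independent over $e_i$ from the rest
of the current sequence. By transitivity the sequence stays pairwise independent. So we may assume that it consists of real tuples.
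Lemma~\ref{amalgam} gives an independent sequence whose pairs have the same strong types as those of $e_1, \ldots, e_n$.
By~(\ref{binarity}) the two sequences have the same type.
\end{proof}

\begin{defin}
A {\em coordinate set} is a nonempty $\es$-definable subset $C$ of a sort of $\mcM\meq$ whose elements have rank~1 and are pairwise
independent. Given $C$, we write $\crd(a)$ for the finite set $\acl(a) \cap C$, where $a \in M$.
\end{defin}

\noindent
Let $D$ be a nonempty $\es$-definable set of elements of rank~1 which meets only finitely many sorts.
Interalgebraicity is a $\es$-definable equivalence relation on $D$ with finite classes, so each class, as an imaginary,
is interalgebraic with its members. Two dependent elements of rank~1 are interalgebraic. Hence the quotient $C$
is a coordinate set with $\acl(C) = \acl(D)$. We call it the coordinate set {\em obtained from} $D$.
This construction and the next lemma follow \cite[Section~3]{Kop14}.

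\begin{lem}\label{coordinates}
If $C$ is a coordinate set and $a \in M \cap \acl(C)$, then $\acl(a) = \acl(\crd(a))$.
\end{lem}

\begin{proof}
Take distinct $c_1, \ldots, c_k \in C \setminus \acl(a)$ such that $a$ is algebraic over $\crd(a) \cup \{c_1, \ldots, c_k\}$.
As each $c_i$ has rank~1, the elements $a, c_1, \ldots, c_k$ are pairwise independent, so $a \ind c_1 \ldots c_k$ by Lemma~\ref{trivial}.
Since $\crd(a) \subseteq \acl(a)$, this independence also holds over $\crd(a)$. Therefore $a \in \acl(\crd(a))$.
\end{proof}

\noindent
Next we prove what is needed of \cite[Theorem~5.1]{AK}.

\begin{prop}\label{random}
Every coordinate set $C$ is the universe of a binary random structure which defines, without parameters, every relation on $C$
that is $\es$-definable in $\mcM\meq$.
\end{prop}

\begin{proof}
By Fact~\ref{categorical}~(iii), all choices below can be made in $\mcM\meq$.
Say that $C \subseteq M^k/E$, let $\pi$ be the quotient map and let $X = \pi^{-1}(C)$.
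No element of $X$ or $C$ is algebraic over $\es$, so independent elements of these sets are distinct.
Make $X$ into a structure $\mcX$ with a unary symbol for each strong type realized in $X$ and a binary symbol
for each strong type of an independent pair from $X$. This vocabulary is finite.

Let $\mbK$ be the class of finite structures in which every substructure with at most two elements embeds in $\mcX$ with independent image.
Any two strong types in $X$ are realized by an independent pair. So $\mbK$ has joint embedding and amalgamation:
the pairs not contained in either factor can be filled in one by one.
By the definition of $\mbK$, its Fra\"{\i}ss\'e limit $\mcR_0$ is a binary random structure.

By a {\em lift} we mean an embedding $\varphi$ of a finite substructure of $\mcR_0$ into $\mcX$ whose image is independent.
The maps $\pi\varphi$, with $\varphi$ a lift, are finite partial injections from $R_0$ to $C$.
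We show that each of them extends to another whose domain contains a given $r \in R_0$,
and to another whose range contains a given $c \in C$.

If $r$ is outside the domain of $\varphi$, then Lemma~\ref{amalgam}, applied to the strong types prescribed by $\mcR_0$,
extends $\varphi$ to a lift defined at $r$.

Suppose that $c$ is outside the range of $\pi\varphi$. Let $\bar{x}$ list the image of $\varphi$ and let $\bar{c} = \pi(\bar{x})$.
By Lemma~\ref{trivial}, $c \ind \bar{c}$. Replace $\bar{x}$ by a realization of $\tp(\bar{x}/\acl(\bar{c}))$ which is independent
from $c$ over $\bar{c}$. This changes $\varphi$ into another lift, leaves $\pi\varphi$ unchanged, and ensures that $c \ind \bar{x}$.
Now take $y \in \pi^{-1}(c)$ with $y \ind_c \bar{x}$. Then $y \ind \bar{x}$, so the substructure of $\mcX$ on $\bar{x}y$ belongs to $\mbK$.
The extension property of $\mcR_0$ gives $r$ such that $\varphi \cup \{(r, y)\}$ is a lift.

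Going back and forth from the empty map, we obtain a bijection $R_0 \to C$ all of whose finite restrictions have the form $\pi\varphi$.
If two tuples have the same type in $\mcR_0$, then their images under any lifts have the same type in $\mcM$ by~(\ref{binarity}),
and so their images in $C$ have the same type in $\mcM\meq$. As $\mcR_0$ is $\omega$-categorical,
identifying $R_0$ with $C$ by this bijection completes the proof.
\end{proof}

\begin{lem}\label{key}
Let $a \in M$ and $c, d \in \acl(a)$. If $c \equiv_a d$ and $c \ind d$, then $c \in \acl(\es)$.
\end{lem}

\noindent
We defer the proof, which uses nothing from this section except Lemma~\ref{amalgam}, to Section~\ref{keyproof}.
Distinct elements of a coordinate set are independent and nonalgebraic, so the lemma says that an element
of $\crd(a)$ has no other conjugate over $a$. That is:

\begin{cor}\label{definable}
For every coordinate set and every $a \in M$ we have $\crd(a) \subseteq \dcl(a)$.
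\end{cor}

\begin{proof}[{\bf Proof of Theorem~\ref{second}}]
Let $D$ witness that $\mcM$ has height~1. It is nonempty because $M$ is infinite. Let $C$ be the coordinate set obtained from $D$.
By Lemma~\ref{coordinates}, for all $a, b \in M$,
\begin{equation}\label{approx}
a \approx b \quad \Longleftrightarrow \quad \crd(a) = \crd(b).
\end{equation}
To pad tuples to a common length, fix an imaginary $* \in \dcl(\es)$. Adjoin it to the structure given by Proposition~\ref{random}
as a point which is named by a new unary symbol and takes part in no other relation.
The result is a binary random structure $\mcR$ with universe $R = C \cup \{*\}$, and
\begin{equation}\label{reduct}
\text{every relation on $R$ that is $\es$-definable in $\mcM\meq$ is $\es$-definable in $\mcR$.}
\end{equation}
There are finitely many 1-types in $\mcM$, so some $n \geq 1$ bounds all $|\crd(a)|$.
Let $Y$ be the set of $y \in R^n$ whose entries other than $*$ form the set $\crd(a)$ for some $a \in M$,
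and let $f(y)$ be the $\approx$-class of this $a$. By~(\ref{approx}), $f : Y \to M/{\approx}$ is a well defined surjection.
It is invariant, hence $\es$-definable in $\mcM\meq$.

(i) By~(\ref{reduct}), the set $Y$, the equivalence relation $f(y) = f(y')$ and the preimages under $f$ of all $\es$-definable relations of
$\mcM/{\approx}$ are $\es$-definable in $\mcR$. So the quotient of $Y$ by this equivalence relation is a $\es$-definable subset of $R\meq$,
and the bijection induced by $f$ shows that $\mcM/{\approx}$ is definable in $\mcR\meq$.

(ii) Now $f$ maps $Y$ onto $M$. For each 1-type of $\mcM$ choose a realization $a \in M$ and some $y \in Y$ with $f(y) = a$.
By Corollary~\ref{definable}, $y \in \dcl(a)$, so $\tp(a, y)$ defines a function on the realizations of $\tp(a)$.
The union of these finitely many functions is a $\es$-definable right inverse $s : M \to Y$ of $f$.
By~(\ref{reduct}), the restriction of $f$ to $s(M)$ is a strong interpretation of $\mcM$ in $\mcR$.
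\end{proof}

\noindent
For Theorem~\ref{first} we need just one element of rank~1, and this is our only use of 1-basedness.
Its existence also follows from the finiteness of rank in \cite{HKP}, but a direct argument is short.

\begin{lem}\label{rankone}
If $\mcM$ is 1-based and $a \in M \setminus \acl(\es)$, then $\acl(a)$ contains an element of rank~1.
\end{lem}

\begin{proof}
Let $A \subseteq \acl(a)$ be algebraically closed and take $b \equiv_A a$ with $b \ind_A a$. Then $A = \acl(a) \cap \acl(b)$,
so $A$ is determined by $\tp(b/\acl(a))$. By Fact~\ref{categorical}~(iii) there are thus only finitely many such $A$.
Choose one which is minimal subject to $A \neq \acl(\es)$, and let $e \in A \setminus \acl(\es)$, so that $A = \acl(e)$.
For any $B$, the set $A \cap \acl(B)$ is either $A$ or $\acl(\es)$. In the first case $e \in \acl(B)$, and in the second $e \ind B$ by 1-basedness.
\end{proof}

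\begin{proof}[{\bf Proof of Theorem~\ref{first}}]
Equality of strong types is a $\es$-definable equivalence relation with finitely many classes on the infinite set $M$.
So, by primitivity, all elements of $M$ have the same strong type, which is nonalgebraic.
Fix $a \in M$, take $e \in \acl(a)$ of rank~1, and let $C$ be the coordinate set obtained from the set of realizations of $\tp(e)$.
The class $c$ of $e$ lies in $\crd(a)$, so Corollary~\ref{definable} gives a $\es$-definable function $F : M \to C$ with $F(a) = c$.
Since $c \notin \acl(\es)$, $F$ is not constant. By primitivity it is injective.
Hence each $b \in M$ is interdefinable with $F(b)$, and any two distinct elements of $M$ are independent.

The remaining step is essentially a result of Aranda L\'opez \cite[Proposition~3.3.3]{AL}. Let $\mcA$ be a finite structure with at least three elements,
all of whose two-element substructures embed in $\mcM$. Choose an embedding for each of them and take the strong type of its image.
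These are types of independent pairs, and they agree on common variables because $M$ realizes only one strong 1-type.
By Lemma~\ref{amalgam} they are realized simultaneously, so $\mcA$ embeds in $\mcM$.
Thus $\mcM$ is a binary random structure, and the identity map strongly interprets it in itself.
\end{proof}

\section{Proof of Lemma~\ref{key}}\label{keyproof}

\noindent
Think of $a$ as an edge whose ends $c$ and $d$ cannot be told apart over $a$. Three such edges may form a triangle,
or a star with one common end. The pairs of edges look alike in the two configurations, so by~(\ref{binarity}) the triples do too,
although only the edges of the star have a common end. This is the idea of \cite[Section~4]{Kop14}.
To close up the triangle we need the two ends to have the same strong type, and we arrange this first.
(In the primitive case, the corresponding statement is the main step in \cite[Section~4]{Kop15}.)

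\medskip
\noindent
{\bf Lemma~\ref{key}.} {\em Let $a \in M$ and $c, d \in \acl(a)$. If $c \equiv_a d$ and $c \ind d$, then $c \in \acl(\es)$.}

\begin{proof}
Let $A = \acl(c)$ and $B = \acl(d)$. Both are subsets of $\acl(a)$, and some automorphism $g$ of the monster model
fixes $a$ and maps $A$ onto $B$.

\medskip
\noindent
{\em Step 1: Some automorphism $h$ fixes $\{a\} \cup \acl(\es)$ pointwise and maps $A$ onto $B$.}

Let $N$ be the set of real elements of a countable elementary submodel with $N \ind a$. Then $a \ind_A N$ and $a \ind_B N$.
By extension there is $b$ with
\[ b \equiv_{AN} a \quad \text{and} \quad b \ind_A a. \]
Applying $g$ gives $g(b) \equiv_B a$ and $g(b) \ind_B a$. So the independence theorem over $B$ applies to
$\tp(g(b)/Ba)$ and $\tp(a/BN)$, and it yields $b'$ with
\[ b' \equiv_{Ba} g(b) \quad \text{and} \quad b' \equiv_{BN} a. \]
Now $b \equiv_a g(b) \equiv_a b'$ and $b \equiv_N a \equiv_N b'$. By~(\ref{binarity}) some automorphism $h$ fixes $aN$ pointwise
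and sends $b$ to $b'$. It maps $\acl(a) \cap \acl(b) = A$ onto $\acl(a) \cap \acl(b') = B$,
and it fixes $\acl(\es) \subseteq \dcl(N)$ pointwise.

\medskip
\noindent
{\em Step 2: The triangle.}

Let $u$ enumerate $A$ and let $v = h(u)$. Then $au \equiv av$, and $u$ and $v$ are independent and have the same strong type.
From now on indices are taken modulo~3. By Lemma~\ref{amalgam} there are independent $u_0, u_1, u_2$ with $u_iu_{i+1} \equiv uv$ for all $i$.
For $i = 0, 1, 2$ in turn, choose $a_i$ such that
\[ a_iu_iu_{i+1} \equiv auv \]
and such that, over $u_iu_{i+1}$, $a_i$ is independent from $u_{i-1}$ together with the $a_j$ already chosen.

We have $a_{i-1} \ind_{u_{i-1}u_i} u_{i+1}$ and $a_{i-1} \ind_{u_0u_1u_2} a_i$, so $a_{i-1} \ind_{u_{i-1}u_i} a_i$ by transitivity.
Likewise $u_{i-1} \ind_{u_i} u_{i+1}$ and $u_{i-1} \ind_{u_iu_{i+1}} a_i$, so $u_{i-1} \ind_{u_i} a_i$.
These two conclusions give
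\begin{equation}\label{corner}
a_{i-1} \ind_{u_i} a_i \quad \text{for all } i.
\end{equation}
Each $u_i$ enumerates an algebraically closed set. So by~(\ref{corner}), an element which is algebraic over each of $a_0, a_1, a_2$
occurs in both $u_1$ and $u_2$. As $u_1 \ind u_2$, we get
\begin{equation}\label{empty}
\acl(a_0) \cap \acl(a_1) \cap \acl(a_2) = \acl(\es).
\end{equation}

\medskip
\noindent
{\em Step 3: The star.}

By~(\ref{corner}), an automorphism which sends $u_i$ to $u$ sends $(a_{i-1}, a_i)$ to a pair that is independent over $A$.
Both members of this pair realize $\tp(a/A)$, because
\[ a_{i-1}u_i \equiv av \equiv au \equiv a_iu_i. \]
Apply Lemma~\ref{amalgam} over $A$ to the types of these three pairs. We obtain realizations $b_0, b_1, b_2$ of $\tp(a/A)$
with $b_{i-1}b_i \equiv a_{i-1}a_i$ for all $i$. By~(\ref{binarity}), $b_0b_1b_2 \equiv a_0a_1a_2$, so~(\ref{empty}) also holds for $b_0, b_1, b_2$.
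But $b_i \equiv_A a$ implies that $c \in \acl(b_i)$ for every $i$. Hence $c \in \acl(\es)$.
\end{proof}

\end{document}
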